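\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Short proofs for the Euler solution map]
{Short proofs of continuity of the Euler solution map in little H\"older spaces and of weak norm inflation in Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Misio{\l}ek and Yoneda that the incompressible Euler equations are well-posed in the sense of Hadamard in the little H\"older space $c^{1,\alpha}$. It consists of one a priori estimate for the H\"older seminorm at vanishing scales, taken uniformly over a family of solutions. It works in every dimension $n\geq 2$ and requires no decay at infinity. We also give short proofs of their two companion results: discontinuity of the solution map in $C^{1,\alpha}$ and weak norm inflation near $B^2_{2,1}(\R^2)$.
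\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$ and the pressure $p$ of an ideal fluid filling $\R^n$, $n\geq 2$, are governed by the Cauchy problem
\begin{equation}\label{E}
\begin{aligned}
&u_t+u\cdot\nabla u=-\nabla p,\qquad t\geq 0,\ x\in\R^n,\\
&\dv u=0,\\
&u(0)=u_0.
\end{aligned}
\end{equation}
Existence and uniqueness in $C^{1,\alpha}$ go back to Lichtenstein \cite{Li}, Gunther \cite{Gu} and Wolibner \cite{Wo}; modern accounts are in \cite{Ch,MB,BCD}. Well-posedness in the sense of Hadamard in a space $X$ asks for more: the solution must be a continuous curve in $X$, and this curve must depend continuously on $u_0\in X$. Misio{\l}ek and Yoneda \cite{MY} showed that this fails in $C^{1,\alpha}$ and holds in the little H\"older subspace $c^{1,\alpha}$. They then used the positive result to obtain norm inflation in Besov spaces.

Two methods are available for the positive result. The Lagrangian method of \cite{MY}, extended to active scalars by Maga\~na \cite{Ma}, solves an ordinary differential equation on a space of diffeomorphisms. It requires a $C^{1,\alpha}$ bound for the derivative of a singular integral with respect to the diffeomorphism, as well as continuity of composition and inversion. The regularization method of Bona and Smith \cite{BS} compares $u$ with smoother solutions and requires a tame estimate in a higher norm. Guo, Li and Yin \cite{GLY} applied it to \eqref{E} in Besov spaces. Alazard, Burq, Ifrim, Tataru and Zuily \cite{ABITZ} turned it, by means of frequency envelopes, into an interpolation theorem which also applies to little H\"older spaces.

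Our main purpose is to prove the positive result, Theorem \ref{LWP}, without either method. We also reprove the other two theorems of \cite{MY}. Throughout, $0<\alpha<1$, and the notion of solution is the one fixed in Section \ref{setup}.

\begin{theorem}\label{DIS}
For no $T>0$ is the solution map of \eqref{E} continuous from $C^{1,\alpha}(\R^n)$ to $L^\infty([0,T),C^{1,\alpha}(\R^n))$.
\end{theorem}

\begin{theorem}\label{LWP}
There is a constant $c=c(n,\alpha)>0$ with the following property. If $R,T>0$ and $RT\leq c$, then every divergence free $u_0\in c^{1,\alpha}(\R^n)$ with $\|u_0\|_{1,\alpha}\leq R$ gives rise to a unique solution $u\in C([0,T],c^{1,\alpha}(\R^n))$ of \eqref{E}, and the map $u_0\mapsto u$ is continuous between these spaces.
\end{theorem}

The idea is as follows. For a bounded family $\mathcal F\subset C^\alpha$ put
\begin{equation}\label{chi}
\chi(\mathcal F)=\lim_{h\to0}\ \sup_{f\in\mathcal F}\ \sup_{0<|x-y|\leq h}\frac{|f(x)-f(y)|}{|x-y|^\alpha}.
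\end{equation}
Smooth terms do not contribute to $\chi$. Products, Lipschitz changes of variables and the singular integral in the pressure increase it by at most a constant factor. Hence the usual a priori estimate for $Du$ also holds for $\chi$. This one estimate gives persistence in $c^{1,\alpha}$, continuity in time and continuity in the data. We use no norm above $C^{1,\alpha}$, no regularized solutions and no Littlewood--Paley theory. The only outside result needed is the Schauder estimate for the Laplacian.

\begin{remark}
The proof in \cite{MY} is for $n=2,3$ and compactly supported or integrable vorticity. Theorem \ref{LWP} needs neither restriction.
\end{remark}

\begin{remark}
The quantity \eqref{chi} is not new. On bounded domains it is the measure of noncompactness studied by Bana\'s and Nalepa \cite{BN}, and absorbing such a measure is the idea behind Darbo's fixed point theorem. Chae and Jeong \cite{CJ} followed related pointwise coefficients of a single solution along a transport equation. Our contribution is to use $\chi$, for a whole family of Euler solutions, in place of the two methods above.
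\end{remark}

The last theorem concerns spaces close to $B^2_{2,1}(\R^2)$, in which global existence and uniqueness hold by a theorem of Vishik \cite{V}.

\begin{theorem}\label{BES}
Let $0<M_j\nearrow\infty$. There are exponents $r_j\searrow2$ and $q_j\searrow1$, with $r_j>2$ and $q_j>1$, and divergence free fields $\tilde u_{0,j}\in C_c^\infty(\R^2)$ whose solutions satisfy
\[
\|\tilde u_{0,j}\|_{B^2_{r_j,q_j}}\lesssim1
\quad\text{and}\quad
\|\tilde u_j(t_j)\|_{B^2_{r_j,q_j}}>M_j\quad\text{for some }0<t_j<M_j^{-3}.
\]
\end{theorem}

\begin{remark}
As in \cite{MY}, we follow the two steps of Bourgain and Li \cite{BL}: produce a flow with large deformation, then perturb the data where the deformation is large. The second step has a precedent in Koch \cite{Ko}. Other approaches, in critical Sobolev spaces, are given in \cite{EJ,JK}. The simplification here is that for $r>2$ the perturbation need not oscillate: one concentrating bump suffices. All Besov bounds then come from a single scaling inequality.
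\end{remark}

Section \ref{setup} collects notation and classical facts. Theorems \ref{DIS}, \ref{LWP} and \ref{BES} are proved in Sections \ref{shear}, \ref{wp} and \ref{besov} respectively. For completeness, the Appendix proves the classical existence theorem in $C^{1,\alpha}$ in the form that we use.

\section{The basic setup: H\"older norms, transport and pressure}\label{setup}

Matrices carry the operator norm and repeated indices are summed. Except in Section \ref{besov}, constants depend only on $n$ and $\alpha$. For $0<h\leq\infty$ let
\[
[f]_{\alpha,h}=\sup_{0<|x-y|\leq h}\frac{|f(x)-f(y)|}{|x-y|^\alpha},
\]
and set
\[
\|f\|_\alpha=\|f\|_\infty+[f]_{\alpha,\infty},\qquad
\|f\|_{1,\alpha}=\|f\|_\infty+\|Df\|_\alpha .
\]
The space $c^{1,\alpha}$ consists of those $f\in C^{1,\alpha}$ for which $[Df]_{\alpha,h}\to0$ as $h\to0$. A triple bar denotes the supremum of a norm over $t\in[0,T]$.

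Separating the distances below and above $h$ gives
\begin{equation}\label{split}
[f]_{\alpha,\infty}\leq\max\big([f]_{\alpha,h},\,2h^{-\alpha}\|f\|_\infty\big).
\end{equation}
By Taylor's formula, $\|Dw\|_\infty\leq h^\alpha[Dw]_{\alpha,h}+2h^{-1}\|w\|_\infty$. Together with \eqref{split} this yields
\begin{equation}\label{interp}
\|w\|_{1,\alpha}\lesssim[Dw]_{\alpha,h}+h^{-1-\alpha}\|w\|_\infty,\qquad 0<h\leq1.
\end{equation}

Next, let $v$ and $Dv$ be bounded and continuous on $[0,T]\times\R^n$, with $T\tn{Dv}_\infty\leq1/2$. Let $\eta_{s,t}(x)$ be the position at time $s$ of the particle which is at $x$ at time $t$. These maps are $2$-Lipschitz. The equation $f_t+v\cdot\nabla f=g$, understood along trajectories, means that
\[
f(t)=f(0)\circ\eta_{0,t}+\int_0^tg(s)\circ\eta_{s,t}\,ds.
\]
Consequently
\begin{align}
[f(t)]_{\alpha,h}&\leq2[f(0)]_{\alpha,2h}+2T\sup_s\,[g(s)]_{\alpha,2h},\label{tr1}\\
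\tn{f}_\alpha&\leq2\|f(0)\|_\alpha+2T\tn{g}_\alpha.\label{tr2}
\end{align}
If $Df(0)$ and $Dg$ are bounded and continuous, then $Df$ solves the same equation with right hand side $Dg-Df\,Dv$. To see this, differentiate $f(t)\circ\eta_{t,0}$ in $x$ and use $\partial_tD\eta_{t,0}=(Dv\circ\eta_{t,0})D\eta_{t,0}$.

We treat the pressure by the standard splitting of the kernel, cf.\ \cite{Ch,BCD}. Write the fundamental solution of $\Delta$ as $\Gamma_0+\Gamma_1$, where $\Gamma_0$ is its product with a smooth cutoff equal to $1$ near the origin. Then $\kappa=\Delta\Gamma_1\in C_c^\infty$, and all derivatives of $\Gamma_1$ of order at least three are integrable. The Schauder estimate \cite[Ch.~4]{GT} states that a bounded function $w$ with $\Delta w\in C^\alpha(\R^n)$ satisfies $\|\nabla w\|_{1,\alpha}\lesssim\|w\|_\infty+\|\Delta w\|_\alpha$. Since $\Delta(\Gamma_0*f)=f-\kappa*f$, it gives
\begin{equation}\label{sch}
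\|\nabla\Gamma_0*f\|_{1,\alpha}\lesssim\|f\|_\alpha .
\end{equation}

By a \emph{solution} of \eqref{E} we mean a field $u\in C^1([0,T]\times\R^n)$ with $\tn{u}_{1,\alpha}<\infty$ which satisfies \eqref{E} with a pressure $p(t,x)=o(|x|)$ as $|x|\to\infty$. This includes the usual decaying solutions. Some such condition is needed for uniqueness, because $u=a(t)$, $p=-a'(t)\cdot x$ solves \eqref{E} for any $a$. The condition amounts to the formula
\begin{equation}\label{P}
-\nabla p=\nabla\Gamma_0*\tr(Du)^2+\nabla\partial_i\partial_j\Gamma_1*(u_iu_j).
\end{equation}
Indeed, $-\Delta p=\tr(Du)^2=\partial_i\partial_j(u_iu_j)$. The right hand side of \eqref{P} is the gradient of
\[
\Gamma_0*\tr(Du)^2(x)+\int\big(\partial_i\partial_j\Gamma_1(x-y)-\partial_i\partial_j\Gamma_1(-y)\big)(u_iu_j)(y)\,dy .
\]
This function is $O(\log(2+|x|))$ and has the same Laplacian as $-p$, so Liouville's theorem applies.

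The following statement is classical, cf.\ \cite[Thm.~7.1]{BCD}. It is proved in the Appendix.

\begin{prop}\label{classical}
There is $c=c(n,\alpha)\in(0,1/8]$ such that, if $RT\leq c$, every divergence free $u_0$ with $\|u_0\|_{1,\alpha}\leq R$ gives rise to a unique solution $u$ on $[0,T]$. Any two such solutions satisfy
\[
\tn{u}_{1,\alpha}\leq4R,\qquad\tn{u_t}_\infty\lesssim R^2,\qquad\tn{u-v}_\alpha\leq4\|u_0-v_0\|_\alpha .
\]
\end{prop}

\section{A travelling shear flow in $C^{1,\alpha}$}\label{shear}

The example below is the shear flow of \cite{MY} with constant profiles, that is, a Galilean boost of a steady flow. For related uses of boosts see \cite{BL2,MVY}, and for discontinuity in $B^s_{p,\infty}$ see \cite{LY}.

\begin{proof}[Proof of Theorem \ref{DIS}]
Take $f\in C^{1,\alpha}(\R)$ with $f'(s)=|s|^\alpha$ for $|s|\leq1$. The fields
\[
u^\varepsilon(t,x)=\varepsilon e_1+f(x_1-\varepsilon t)\,e_2,\qquad\varepsilon\geq0,
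\]
solve \eqref{E} with $p=0$, and $\|u^\varepsilon(0)-u^0(0)\|_{1,\alpha}=\varepsilon$. If $0<\varepsilon t\leq1$, the function $f'(x_1-\varepsilon t)-f'(x_1)$ equals $(\varepsilon t)^\alpha$ at $x_1=0$ and $-(\varepsilon t)^\alpha$ at $x_1=\varepsilon t$. Hence $\|u^\varepsilon(t)-u^0(t)\|_{1,\alpha}\geq2$ for all $0<t\leq1/\varepsilon$.
\end{proof}

\section{Local well-posedness in $c^{1,\alpha}$}\label{wp}

Recall that $\chi(\mathcal F)=\lim_{h\to0}\sup_{f\in\mathcal F}[f]_{\alpha,h}$. Clearly $\chi$ is subadditive under sums of families, and it vanishes on families bounded in $C^1$. Products are controlled by
\begin{equation}\label{prod}
[fg]_{\alpha,h}\leq\|f\|_\infty[g]_{\alpha,h}+\|g\|_\infty[f]_{\alpha,h}.
\end{equation}
It remains to consider the operator $Sf=D(\nabla\Gamma_0*f)$, which is bounded on $C^\alpha$ by \eqref{sch}.

\begin{lem}\label{Slem}
If $\mathcal F$ is bounded in $C^\alpha$, then $\chi(S\mathcal F)\lesssim\chi(\mathcal F)$.
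\end{lem}

\begin{proof}
For $0<\delta\leq1$ let $f^\delta$ be the convolution of $f$ with a smooth probability density supported in $\{|x|\leq\delta\}$. Then
\[
\|f-f^\delta\|_\infty\leq\delta^\alpha[f]_{\alpha,\delta},\qquad[f-f^\delta]_{\alpha,\delta}\leq2[f]_{\alpha,\delta},
\]
so $\|f-f^\delta\|_\alpha\leq3[f]_{\alpha,\delta}$ by \eqref{split}. Write $Sf=S(f-f^\delta)+(Sf)^\delta$. For fixed $\delta$ the last term is bounded in $C^1$ as $f$ ranges over $\mathcal F$, so it does not contribute to $\chi$. Thus $\chi(S\mathcal F)\lesssim\sup_{f\in\mathcal F}[f]_{\alpha,\delta}$. Now let $\delta\to0$.
\end{proof}

\begin{prop}\label{key}
Let $RT\leq c$, with $c=c(n,\alpha)$ sufficiently small. Let $\mathcal D$ be any set of divergence free fields with $\|v_0\|_{1,\alpha}\leq R$, and put
\[
\mathcal G_0=\{Dv_0:v_0\in\mathcal D\},\qquad
\mathcal G=\{Dv(t):v_0\in\mathcal D,\ 0\leq t\leq T\},
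\]
where $v$ is the solution with data $v_0$. Then $\chi(\mathcal G)\leq4\chi(\mathcal G_0)$.
\end{prop}

\begin{proof}
By Proposition \ref{classical}, $\mathcal G$ is bounded by $4R$ in $C^\alpha$. In particular $\chi(\mathcal G)$ is finite. By \eqref{P}, the matrix $G=Dv$ satisfies
\[
G_t+v\cdot\nabla G=-G^2+S(\tr G^2)+D\nabla\partial_i\partial_j\Gamma_1*(v_iv_j).
\]
Let $\mathcal H$ be the family of all right hand sides, for $v_0\in\mathcal D$ and $0\leq t\leq T$. The last term is uniformly bounded in $C^1$. Hence \eqref{prod} and Lemma \ref{Slem} give $\chi(\mathcal H)\leq CR\,\chi(\mathcal G)$. Taking the supremum over $v_0$ and $t$ in \eqref{tr1} and letting $h\to0$, we obtain
\[
\chi(\mathcal G)\leq2\chi(\mathcal G_0)+2CRT\,\chi(\mathcal G).
\]
If $4Cc\leq1$, the last term is absorbed by the left hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LWP}]
Let $u$ be the solution given by Proposition \ref{classical}. Fix $\varepsilon>0$ and let $\mathcal D$ consist of the divergence free $v_0$ with $\|v_0\|_{1,\alpha}\leq R$ and $\|v_0-u_0\|_{1,\alpha}\leq\varepsilon$. Since $u_0\in c^{1,\alpha}$, we have $\chi(\mathcal G_0)\leq\varepsilon$. By Proposition \ref{key} there is $h\in(0,1]$ such that
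\[
[Dv(t)]_{\alpha,h}\leq5\varepsilon\qquad\text{for all }v_0\in\mathcal D,\ 0\leq t\leq T.
\]
As $u_0\in\mathcal D$ and $\varepsilon$ is arbitrary, this shows that $u(t)\in c^{1,\alpha}$. Moreover, \eqref{interp} and Proposition \ref{classical} give
\[
\|u(t)-v(s)\|_{1,\alpha}\lesssim\varepsilon+h^{-1-\alpha}\big(\|u_0-v_0\|_\alpha+R^2|t-s|\big)
\]
for all $v_0\in\mathcal D$ and $s,t\in[0,T]$. Taking $v_0=u_0$ proves continuity in time. Taking $s=t$ gives $\limsup_{v_0\to u_0}\tn{u-v}_{1,\alpha}\lesssim\varepsilon$, which proves continuity in the data.
\end{proof}

\begin{remark}\label{long}
Let $u$ be a solution with $u_0\in c^{1,\alpha}$ on an interval $[0,T]$ of any length. Apply Theorem \ref{LWP} with $R=1+\tn{u}_{1,\alpha}$ on finitely many consecutive intervals of length at most $c/R$. It follows that solutions whose data tend to $u_0$ in $c^{1,\alpha}$ eventually exist on $[0,T]$ and tend to $u$ in $C([0,T],c^{1,\alpha})$.
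\end{remark}

\section{Proof of Theorem \ref{BES}: weak norm inflation near $B^2_{2,1}$}\label{besov}

In this section $n=2$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $1<q\leq2<r\leq3$. Implicit constants do not depend on $q$, $r$ or the parameters $N$, $T$ below, except where convergence in $C^{1,\alpha}$ is discussed.

Divergence free data in $H^\infty=\bigcap_mH^m$ have global solutions in $H^\infty$. Their vorticity $\omega=\curl u=\partial_1u_2-\partial_2u_1$ is transported by the area preserving flow $\eta(t)=\eta_{t,0}$; see \cite[Ch.~2--3]{MB}. Differentiating $\omega(t)\circ\eta(t)=\omega_0$ and using $\det D\eta=1$ gives
\begin{equation}\label{push}
\nabla^\perp\omega(t)\circ\eta(t)=D\eta(t)\,\nabla^\perp\omega_0 .
\end{equation}

Let $\Delta_l$, $l\in\mathbb Z$, be the homogeneous Littlewood--Paley projections, and set
\[
\|f\|_{B^2_{r,q}}=\|f\|_{L^r}+\big\|\big(2^{2l}\|\Delta_lf\|_{L^r}\big)_l\big\|_{\ell^q}.
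\]
We use two standard facts \cite[Ch.~2]{BCD}. The first is the embedding
\begin{equation}\label{emb}
\|D^2f\|_{L^r}\lesssim\|f\|_{B^2_{r,2}}\leq\|f\|_{B^2_{r,q}},
\end{equation}
whose constant is uniform in $r$ by interpolation between $r=2$ and $r=3$. The second is Bernstein's inequality $\|\Delta_lf\|_{L^r}\lesssim2^{-ml}\|D^mf\|_{L^r}$ for $m=1,3$. Apply it to $f_\lambda(x)=\lambda^{-1}f(\lambda x)$, $\lambda\geq1$, and use $H^4\subset W^{3,r}$. This gives
\begin{equation}\label{scale}
\begin{aligned}
2^{2l}\|\Delta_lf_\lambda\|_{L^r}&\lesssim\lambda^{1-2/r}\,2^{-|l-\log_2\lambda|}\,\|f\|_{H^4},\\
\|f_\lambda\|_{L^r}&\lesssim\lambda^{-1}\|f\|_{H^4}.
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{scale2}
\|f_\lambda\|_{B^2_{r,q}}\lesssim\lambda^{1-2/r}\|f\|_{H^4}.
\end{equation}

Fix $\phi(x)=x_1x_2\,g(|x|)$, where $g\geq0$ is a nonzero function in $C_c^\infty((1,2))$. Since $\hat\phi(\xi)=O(|\xi|^2)$ at the origin, we have $\Delta^{-1}\phi\in H^\infty$. Let $U=\nabla^\perp\Delta^{-1}\phi$. Given an integer $N\geq3$, define $r$ by $1-2/r=1/N$ and put
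\[
u_0=N^{-1/q}\sum_{k=1}^NU_{2^k},\qquad\text{so that}\qquad\omega_0(x)=N^{-1/q}\sum_{k=1}^N\phi(2^kx).
\]

\begin{lem}\label{data}
$\|u_0\|_{B^2_{r,q}}\lesssim1$.
\end{lem}

\begin{proof}
For $k\leq N$ we have $2^{k(1-2/r)}\leq2$. So \eqref{scale} gives $\|u_0\|_{L^r}\lesssim1$ and
\[
2^{2l}\|\Delta_lu_0\|_{L^r}\lesssim N^{-1/q}\sum_{k=1}^N2^{-|l-k|}.
\]
By Young's inequality, the $\ell^q$ norm of the right hand side is at most $3$.
\end{proof}

The next lemma and its proof are a form of the large deformation argument of \cite{BL}. The symmetry goes back to Bahouri and Chemin \cite{BC}.

\begin{lem}\label{deform}
Let $\eta$ be the flow of the solution $u$ with data $u_0$, let $T>0$, and put $L=\sup_{0\leq t\leq T}\|D\eta(t)\|_\infty$. Then $L^7\gtrsim TN^{1-1/q}$.
\end{lem}

\begin{proof}
By uniqueness, $\omega(t)$ is odd in each variable, so $\eta(t)$ preserves each axis and each quadrant. A $2\times2$ matrix of determinant one has the same norm as its inverse, so both $\eta(t)$ and $\eta(t)^{-1}$ are $L$-Lipschitz. Comparing distances to the origin and to the axes, we get
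\[
|\eta(t,y)|\leq L|y|,\qquad|\eta_i(t,y)|\geq|y_i|/L\quad(i=1,2).
\]
The vorticity has compact support away from the origin, and $y_1y_2\,\omega_0(y)\geq0$. The Biot--Savart law and the substitution $x=\eta(t,y)$ therefore give
\begin{align*}
\partial_1u_1(t,0)&=\frac1\pi\int\frac{x_1x_2}{|x|^4}\,\omega(t,x)\,dx
=\frac1\pi\int\frac{\eta_1\eta_2}{|\eta|^4}\,\omega_0(y)\,dy\\
&\geq\frac{1}{\pi L^6}\int\frac{y_1y_2}{|y|^4}\,\omega_0(y)\,dy=aL^{-6}N^{1-1/q},
\end{align*}
where $a=\pi^{-1}\int y_1y_2|y|^{-4}\phi(y)\,dy>0$. Since $\eta(t,0)=0$ and $\partial_1\eta_2(t,0)=0$, we have $\frac{d}{dt}\partial_1\eta_1(t,0)=\partial_1u_1(t,0)\,\partial_1\eta_1(t,0)$. Hence
\[
L\geq\log\partial_1\eta_1(T,0)\geq aTL^{-6}N^{1-1/q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{BES}]
With $T$ and $L$ as in Lemma \ref{deform}, choose $t^*\in(0,T)$ and $x^*\in\R^2$ such that the matrix $A=D\eta(t^*,x^*)$ has norm at least $L/2$. Fix a nonzero radial function $\psi\in C_c^\infty(B)$, where $B$ is the unit disc, and put $W=\nabla^\perp\psi$ and $b=\Delta\psi$. Cutting off the stream function of $u_0$ at distance $1/\varepsilon$, we obtain divergence free fields $V^\varepsilon\in C_c^\infty$ which tend to $u_0$ in $H^4$ as $\varepsilon\to0$. Set
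\[
v_0^\varepsilon(x)=V^\varepsilon(x)+\varepsilon^{2-2/r}\,W\Big(\frac{x-x^*}{\varepsilon}\Big).
\]
This field is divergence free and belongs to $C_c^\infty$. Apply \eqref{scale2} to $V^\varepsilon-u_0$ with $\lambda=1$ and to $W$ with $\lambda=1/\varepsilon$. Together with Lemma \ref{data}, this shows that $\|v_0^\varepsilon\|_{B^2_{r,q}}\lesssim1$ for small $\varepsilon$.

Fix $0<\alpha<1-2/r$. The added bump has $C^{1,\alpha}$ norm $O(\varepsilon^{1-2/r-\alpha})$, and $H^4\subset C^2\subset c^{1,\alpha}$. Thus $v_0^\varepsilon\to u_0$ in $c^{1,\alpha}$. By Remark \ref{long}, the solutions $v^\varepsilon$ tend to $u$ in $C([0,T],C^1)$. By Gronwall's inequality their flows $\eta^\varepsilon$ satisfy $D\eta^\varepsilon(t^*)\to D\eta(t^*)$ uniformly.

Let $\omega^\varepsilon=\curl v^\varepsilon$. At the point $x=x^*+\varepsilon y$ we have
\[
\varepsilon^{2/r}\,\nabla^\perp\omega_0^\varepsilon(x)=\nabla^\perp b(y)+\varepsilon^{2/r}\,\nabla^\perp\curl V^\varepsilon(x).
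\]
The last term tends to zero uniformly, because $V^\varepsilon$ is bounded in $C^2$. Use \eqref{push} and restrict the integral to the disc $x^*+\varepsilon B$. This gives
\[
\liminf_{\varepsilon\to0}\|\nabla\omega^\varepsilon(t^*)\|_{L^r}
=\liminf_{\varepsilon\to0}\|D\eta^\varepsilon(t^*)\nabla^\perp\omega^\varepsilon_0\|_{L^r}
\geq\|A\nabla^\perp b\|_{L^r(B)}\gtrsim L.
\]
The last step follows from H\"older's inequality and the bound $\|A\nabla^\perp b\|_{L^2}^2\geq\frac12|A|^2\|\nabla b\|_{L^2}^2$, which holds because $b$ is radial. By \eqref{emb} and Lemma \ref{deform}, for small $\varepsilon$ we have
\[
\|v_0^\varepsilon\|_{B^2_{r,q}}\lesssim1,\qquad
\|v^\varepsilon(t^*)\|_{B^2_{r,q}}\gtrsim\big(TN^{1-1/q}\big)^{1/7}.
\]
For each $j$ take $q=q_j=1+1/j$ and $T=M_j^{-3}$. Then take $N=N_j>N_{j-1}$ so large that the lower bound exceeds $M_j$. The exponents $r_j=2N_j/(N_j-1)$ decrease to $2$, and we let $\tilde u_{0,j}=v_0^\varepsilon$ with $\varepsilon=\varepsilon_j$ small enough.
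\end{proof}

\section{Appendix: Existence and uniqueness in $C^{1,\alpha}$}

We prove Proposition \ref{classical} by the usual Eulerian iteration, cf.\ \cite{Ch,BCD}. For fields $u,v\in C^{1,\alpha}$, not necessarily divergence free, set
\begin{gather*}
Q(u,v)=\tr(Du\,Dv)-\dv u\,\dv v=\partial_i\big(u_j\partial_jv_i-u_i\dv v\big),\\
\Pi(u,v)=\nabla\Gamma_0*Q(u,v)+\nabla\partial_i\partial_j\Gamma_1*(u_iv_j).
\end{gather*}
The form $\Pi$ is symmetric, and $\Pi(u,u)$ is the right hand side of \eqref{P} when $\dv u=0$. Applying \eqref{sch} with each of the two expressions for $Q$, we get
\begin{equation}\label{Pi}
\|\Pi(u,v)\|_{1,\alpha}\lesssim\|u\|_{1,\alpha}\|v\|_{1,\alpha},\qquad
\|\Pi(u,v)\|_\alpha\lesssim\|u\|_\alpha\|v\|_{1,\alpha}.
\end{equation}

Let $X$ be the set of continuous fields $v$ on $[0,T]\times\R^n$ with $\tn{v}_{1,\alpha}\leq4R$. By the Arzel\`a--Ascoli theorem, $X$ is complete for the distance $\tn{v-v'}_\alpha$, and $Dv$, $\Pi(v,v)$ and $D\Pi(v,v)$ are continuous in $(t,x)$ for $v\in X$. Given $v\in X$, let $u=\Phi(v)$ solve
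\[
u_t+v\cdot\nabla u=\Pi(v,v),\qquad u(0)=u_0.
\]
By Gronwall's inequality the flow of $v$ is $C^1$ with $D\eta_{s,t}$ bounded in $C^\alpha$. So $u$ is $C^1$ and $\tn{u}_{1,\alpha}$ is finite. Estimating $u$ along trajectories and $Du$ by \eqref{tr2}, and using \eqref{Pi}, we find
\[
\tn{u}_{1,\alpha}\leq2R+CRT\big(R+\tn{u}_{1,\alpha}\big).
\]
Hence $\Phi$ maps $X$ to itself if $c$ is small.

Let $u'$ be obtained in the same way from $v'\in X$ and data $u_0'$ with $\|u_0'\|_{1,\alpha}\leq R$. Then
\[
(\partial_t+v\cdot\nabla)(u-u')=\Pi(v-v',v+v')-(v-v')\cdot\nabla u'.
\]
For small $c$, \eqref{tr2} and \eqref{Pi} give
\[
\tn{u-u'}_\alpha\leq2\|u_0-u_0'\|_\alpha+\tfrac12\tn{v-v'}_\alpha .
\]
So $\Phi$ has a unique fixed point $u$, and the difference estimate of Proposition \ref{classical} holds. The bound on $u_t$ follows from the equation. Any two solutions with the same data are fixed points of $\Phi$ for a larger $R$ and a shorter interval. They coincide on that interval and, by repetition, on $[0,T]$.

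It remains to check that $d=\dv u$ vanishes. Since $\partial_i\partial_j(u_iu_j)=Q(u,u)+2\partial_i(u_id)$, we have $\dv\Pi(u,u)=Q(u,u)+2\partial_i\kappa*(u_id)$. The trace of the equation for $Du$ therefore reads
\[
d_t+u\cdot\nabla d=-d^2+2\partial_i\kappa*(u_id),\qquad d(0)=0.
\]
Thus $\|d(t)\|_\infty\lesssim R\int_0^t\|d(s)\|_\infty\,ds$, and $d=0$ by Gronwall's inequality. \qed

\end{document}
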